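\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Ge}{\epsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
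\newcommand{\Bz}{\mathbf{z}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\Brho}{\boldsymbol{\rho}}
\newcommand{\Bpsi}{\boldsymbol{\psi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Stress concentration factors for closely spaced hard inclusions in two-dimensional linear elasticity, and the optimal blow-up rate for all Lam\'e constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Yu described the stress between two hard inclusions at distance $\Ge$ by three singular functions whose coefficients depend on $\Ge$. They proved that the rate $\Ge^{-1/2}$ is attained for equal disks under uniform loading if $(\lambda+\mu)/\mu$ is small, and conjectured that this restriction is unnecessary. We settle the question for disks of arbitrary radii and all Lam\'e constants. Every uniform strain produces the rate $\Ge^{-1/2}$, except for the multiples of one strain $\operatorname{diag}(-\theta,1)$, $0<\theta<1$, for which the stress stays bounded. For inclusions of general shape we show that the three coefficients can be taken independent of $\Ge$ with a bounded remainder, and for equal disks we compute them by quadratures. For every shape, hydrostatic loading produces the rate $\Ge^{-1/2}$ for all but finitely many Poisson ratios, and outside a discrete set of Poisson ratios the uniform strains without blow-up form at most a line. An example shows that this discrete set can be nonempty.
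\end{abstract}

\tableofcontents

\section{Introduction}

A hard inclusion in an elastic body can only translate and rotate. If two such inclusions are a small distance $\Ge$ apart, the thin layer between them has to absorb the difference of their motions, and the stress there can be large. Whether it really is large depends on the loading and on the whole shape of the inclusions.

In the scalar model of two perfect conductors in the plane, a uniform field directed across the gap is amplified by a factor of order $\Ge^{-1/2}$ \cite{AKL,Yun}. The coefficient of the singular part converges to a flux of the solution for touching conductors \cite{KLY}.

For the Lam\'e system, Bao, Li and Li \cite{BLL} proved the upper bound $\Ge^{-1/2}$. Kang and Yu \cite{KY} then built singular functions $\Bq_1,\Bq_2,\Bq_3$ from nuclei of strain. They proved that the displacement $\Bu$ caused by a background field $\BH$ satisfies
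\begin{equation}\label{KYdec}
\Bu-\BH=\Bb-\sum_{j=1}^3(\mathcal K_j+s_j)\Bq_j ,
\end{equation}
where $\nabla\Bb$ is bounded, the $\mathcal K_j$ are bounded quantities depending on $\Ge$, and $s_j=O(\sqrt\Ge|\ln\Ge|)$. To deduce blow-up one has to keep the coefficients away from zero. This was done in \cite{KY} for two equal disks and $\BH=(Ax,By)$, $A\ne0$, or $\BH=C(y,x)$, $C\neq0$, provided that
\[
t:=(\lambda+\mu)/\mu
\]
is small enough. The planar Poisson ratio $(t-1)/(t+1)$ is then close to $-1$. In the conclusion of \cite{KY} it is conjectured that under uniform loading the lower bound needs no assumption on $\lambda$ and $\mu$.

Later work, set in bounded domains, identified the limits of such coefficients. Li \cite{Li} introduced blow-up factors defined by a problem for touching inclusions, with convergence rate $\Ge^{1/3}$, and Li and Xu \cite{LX} derived asymptotic formulas under symmetry assumptions. Miao and Zhao \cite{MZ} treated more general geometries, with rate $\Ge^{1/24}$ in the planar strictly convex case when the gap width is an even function. These papers need less boundary regularity than \cite{KY} or the present paper. Their lower bounds assume that a blow-up factor is nonzero, and this is precisely what is in question in the conjecture.

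This paper is about the non-vanishing of the factors. For two disks of any radii with centers on the $x$-axis, any Lam\'e constants, and $\BH=(Ax+Cy,Cx+By)$, we prove that
\[
\|\nabla\Bu\|_{L^\infty}\approx\frac{|A+\theta B|+|C|}{\sqrt\Ge}+|A|+|B|+|C|,
\]
where $\theta\in(0,1)$ depends only on $t$ and the ratio of the radii (Theorem \ref{thm:disks}). So the conjecture holds for all uniform strains off one line, and fails on that line. For equal disks we find the coefficients explicitly (Theorem \ref{thm:equal}).

The proof rests on a sharper form of \eqref{KYdec}, valid for general shapes, in which the coefficients do not depend on $\Ge$ and the terms $s_j$ are absent (Theorem \ref{thm:dec}). The same theorem allows us to go beyond disks. For any pair of inclusions, with no symmetry and with convexity only near the gap, hydrostatic loading gives the rate $\Ge^{-1/2}$ for all but finitely many $t$. Outside a discrete set of $t$, the strains without blow-up form at most a line. We also construct a pair for which the latter conclusion fails at some $t$, so the result for disks does not extend to all shapes (Theorem \ref{thm:shape}).

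Several tools are borrowed. The interpolating test functions and the energy iteration in the gap are those of \cite{BLL}, the $3\times3$ system for the relative motion follows \cite{KY}, and the use of the touching problem follows \cite{KLY,Li}. Inversion followed by a Fourier transform is a classical treatment of tangent circles; see \cite{Sch} for Stokes flow. Here it leads to a system of ordinary differential equations, and the main step is a positivity property of that system. For general shapes we combine analyticity in $t$, familiar from the theory of the Cosserat spectrum \cite{Mik}, with a test function suggested by lubrication theory.

Section \ref{sec:prob} sets up the problem, and section \ref{sec:dec} proves the decomposition. Sections \ref{sec:disks} and \ref{sec:shape} treat disks and general shapes. Two lemmas of a standard nature are proved in the appendix. We write $X\lesssim Y$ if $X\le cY$ with $c$ independent of $\Ge$ and $\BH$, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

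\section{Problem formulation and preliminaries}\label{sec:prob}

Besides the original problem, in which the inclusions move independently, we need an auxiliary one in which they are welded together. This section introduces both, and defines the force and torque carried by the weld.

\subsection{Geometry of the inclusions}\label{subsec:geo}

Let $D_1,D_2$ be bounded simply connected $C^4$ domains with $\overline{D_1}\cap\overline{D_2}=\{0\}$. Write $\Bx=(x,y)$. We assume that near the origin the domains are given by $x<-f_1(y)$ and $x>f_2(y)$, where $f_i(0)=f_i'(0)=0$ and $f_i''(0)=\kappa_i>0$. For small $\Ge\ge0$ put
\[
D_i^\Ge=D_i+(-1)^i(\Ge/2,0),\qquad \Omega_\Ge=\Rbb^2\setminus\overline{D_1^\Ge\cup D_2^\Ge}.
\]
Fix a disk $\Bcal\supset\overline{D_1\cup D_2}$ and a small $L>0$. For $l\le2L$ let
\[
\Pi_l=\{-\Ge/2-f_1(y)<x<\Ge/2+f_2(y),\ |y|<l\}.
\]
The width of the gap is $\delta(y)=\Ge+f_1(y)+f_2(y)$. With $\kappa_0=(\kappa_1+\kappa_2)/2$ and $d(y)=\Ge+\kappa_0y^2$, we have $\delta\approx d$ and, for a constant $c_0$,
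\begin{equation}\label{delta}
\delta^{-1}=d^{-1}-c_0y^3d^{-2}+O(1).
\end{equation}

Choose a function $\xi$ with compact support in $\Bcal$, equal to $0$ on $D_1^\Ge$ and to $1$ on $D_2^\Ge$, continuous across their boundaries, and uniformly bounded in $C^3(\Omega_\Ge\setminus\Pi_L)$, such that
\[
\xi=\big(x+\Ge/2+f_1(y)\big)/\delta(y)\quad\text{in }\Pi_{2L}.
\]
(If $\Ge=0$, the origin is excluded.) In $\Pi_{2L}$ we have
\begin{equation}\label{xi}
\p_x\xi=1/\delta,\qquad \p_x^2\xi=0,\qquad |\p_x^a\p_y^b\xi|\lesssim d^{-a-b/2}\quad(a+b\le3).
\end{equation}

\subsection{The free and the welded problems}

Let $\mu>0$ and $\lambda+\mu>0$, and set
\[
t=\frac{\lambda+\mu}{\mu}\in(0,\infty),\qquad \vk=1+\frac2t\in(1,\infty).
\]
We denote the symmetric gradient by $\hn$, and write $\Cbb\hn\Bu=\lambda(\dv\Bu)I+2\mu\hn\Bu$ and $\Lcal\Bu=\mu\Delta\Bu+(\lambda+\mu)\nabla\dv\Bu$. The traction $\p_\nu\Bu=(\Cbb\hn\Bu)\Bn$ is taken from outside the inclusion, $\Bn$ being its outward normal. The rigid motions are spanned by $\Psi_1=\Be_1$, $\Psi_2=\Be_2$ and $\Psi_3=(-y,x)$.

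Let $\Lcal\BH=0$ in $\Rbb^2$ and $\|\BH\|:=\|\BH\|_{H^1(\Bcal)}$. For $\Ge>0$ the displacement $\Bu$ solves
\begin{equation}\label{free}
\begin{cases}
\Lcal\Bu=0&\text{in }\Omega_\Ge,\\
\Bu\text{ is a rigid motion}&\text{on each }\overline{D_i^\Ge},\\
\int_{\p D_i^\Ge}\p_\nu\Bu\cdot\Psi_j=0&i=1,2,\ j=1,2,3,\\
\Bu-\BH=O(|\Bx|^{-1})&\text{as }|\Bx|\to\infty.
\end{cases}
\end{equation}
A \emph{uniform loading} is a field $\BH=E\Bx$ with $E$ symmetric. Additive constants in displacements play no role and will be ignored.

Let $\Hcal=\{\Bw\in H^1_{\rm loc}(\Rbb^2)^2:\nabla\Bw\in L^2\}$, and put $\Ecal(\Bw,\Bz)=\int_{\Rbb^2}\Cbb\hn\Bw:\hn\Bz$ whenever the integral converges absolutely. Compactly supported fields are dense in $\Hcal$ modulo constants, so integration by parts gives
\begin{equation}\label{energy}
\Ecal(\Bw,\Bz)=\mu\int_{\Rbb^2}\big(\nabla\Bw:\nabla\Bz+t\dv\Bw\dv\Bz\big),\qquad\Bw,\Bz\in\Hcal.
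\end{equation}
The weak form of \eqref{free} says that $\Bu$ is rigid on each inclusion and that $\Bu-\BH\in\Hcal$ is $\Ecal$-orthogonal to all fields in $\Hcal$ which are rigid on each inclusion.

Let $\Vcal_\Ge\subset\Hcal$ consist of the fields which equal \emph{the same} rigid motion on both inclusions. Given entire solutions $\Bpsi_1,\Bpsi_2$ of the Lam\'e system, let $\Bw_\Ge[\Bpsi_1,\Bpsi_2]$ minimize $\Ecal(\Bw,\Bw)$ among the $\Bw\in\Hcal$ such that $\Bw=\Bpsi_i+\Brho$ on $D_i^\Ge$, $i=1,2$, for some rigid motion $\Brho$ independent of $i$. The minimizer is orthogonal to $\Vcal_\Ge$. We set
\[
\Bh_j=\Bw_\Ge[0,\Psi_j]\quad(\Ge>0),\qquad \Bv_\Ge=\BH+\Bw_\Ge[-\BH,-\BH]\quad(\Ge\ge0).
\]
We call $\Bv_\Ge$ the \emph{welded solution}. It equals one rigid motion $\Brho_\Ge$ on both inclusions, and the total force and torque on the pair vanish. The field $\BU_\Ge=\Bv_\Ge-\Brho_\Ge$ is zero on both inclusions. Comparison with a cut-off of $-\BH$ gives
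\begin{equation}\label{ven}
\|\nabla(\Bv_\Ge-\BH)\|_{L^2(\Rbb^2)}+|\nabla\Brho_\Ge|\lesssim\|\BH\|.
\end{equation}

The fields $\Bg_j=\xi\Psi_j$ will approximate $\Bh_j$. By \eqref{xi},
\begin{equation}\label{Lg}
|\Lcal\Bg_1|+|\Lcal\Bg_2|\lesssim d^{-3/2},\qquad|\Lcal\Bg_3|\lesssim d^{-1}\qquad\text{in }\Pi_{2L}.
\end{equation}
If $\Bz$ vanishes on both inclusions, Poincar\'e's inequality in $x$ and the bound $\int_{\Pi_{2L}}d^{-1}\lesssim1$ give
\begin{equation}\label{poinc}
\|\Bz/d\|_{L^2(\Pi_{2L})}+\Big|\int_{\Omega_\Ge}\Lcal\Bg_j\cdot\Bz\Big|\lesssim\|\nabla\Bz\|_{L^2(\Bcal)} .
\end{equation}

\subsection{Two lemmas and the contact force}

The first lemma is a version of the local estimate of \cite{BLL}, and the second is Hadamard's variational formula. Both are proved in the appendix.

\begin{lemma}\label{lem:gap}
Let $\Ge\ge0$, $t\ge0$ and $\beta\ge-1/2$. Suppose that $\Bz\in H^1(\Pi_{2L})$ vanishes on the two curved sides, $\|\nabla\Bz\|_{L^2}\le1$ and $|\Lcal\Bz|\le d^{\beta-1}$. Then $|\nabla\Bz|\lesssim d^\beta$ in $\Pi_L$.
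\end{lemma}

\begin{lemma}\label{lem:had}
Let $\Bw=\Bw_\Ge[\Bpsi_1,\Bpsi_2]$ and $\tilde\Bw=\Bw_\Ge[\tilde\Bpsi_1,\tilde\Bpsi_2]$. For $\Ge>0$,
\[
\frac{d}{d\Ge}\Ecal(\Bw,\tilde\Bw)=\sum_{i=1}^2\frac{(-1)^i}{2}\int_{\p D_i^\Ge}\Cbb\hn(\Bw-\Bpsi_i):\hn(\tilde\Bw-\tilde\Bpsi_i)\,n_1\,ds .
\]
\end{lemma}

Outside $\Pi_L$ the geometry is uniformly smooth and the usual elliptic estimates apply. Hence \eqref{ven} and Lemma \ref{lem:gap} give, for every $\beta\geq 0$,
\begin{equation}\label{flat}
\|\nabla(\Bv_\Ge-\BH)\|_{L^\infty}\lesssim\|\BH\|,\qquad|\nabla\BU_\Ge|\lesssim d^\beta\|\BH\|\quad\text{in }\Pi_L .
\end{equation}
For $\Ge\ge0$ we define
\begin{equation}\label{Fdef}
F_j(\Ge):=\int_{\p D_2^\Ge}\p_\nu\Bv_\Ge\cdot\Psi_j=-\Ecal(\Bv_\Ge-\BH,\Bg_j)=\int_{\Omega_\Ge}\Lcal\Bg_j\cdot\BU_\Ge .
\end{equation}
The equalities follow from Green's formula and from $\Ecal(\BH,\Bg_j)=0$, which holds since $\Bg_j\in W^{1,1}$ has compact support. For $\Ge=0$, Green's formula is justified by \eqref{flat}. For the same reason, $\Bg_j$ may be replaced in the last integral by any compactly supported field in $C^2(\overline{\Omega_0}\setminus\{0\})$ with the same boundary values, provided its derivatives grow at most like a power of $1/|\Bx|$.

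We write $F_j=F_j(0)$ and $\BF=(F_1,F_2,F_3)$. These are the force and the torque transmitted through the point of contact. They are linear in $\BH$.

\section{Stress concentration with coefficients independent of the distance}\label{sec:dec}

We show in this section that $\BF$ determines $\nabla\Bu$ up to a bounded term. The theorem is first deduced from a proposition, whose proof follows.

\subsection{The decomposition}

Let $m_1=\pi(\lambda+2\mu)/\sqrt{\kappa_0}$ and $m_2=\pi\mu/\sqrt{\kappa_0}$. Define matrix fields by
\[
Q_j=\frac{\sqrt\Ge}{m_j\,d(y)}\,\Be_j\otimes\Be_1\quad(j=1,2),\qquad Q_3=-\frac{y}{d(y)}\,\Be_1\otimes\Be_1\qquad\text{in }\Pi_L,
\]
and $Q_j=0$ elsewhere. Put $I_{jk}(\Ge)=\Ecal(\Bh_j,\Bh_k)$.

\begin{prop}\label{prop:I}
\begin{itemize}
\item[(i)] We have $|\nabla\Bh_j|\lesssim1$ outside $\Pi_L$. In $\Pi_L$,
\[
\nabla\Bh_j=d^{-1}\Be_j\otimes\Be_1+O(d^{-1/2})\quad(j=1,2),\qquad\nabla\Bh_3=Q_3+O(1).
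\]
\item[(ii)] $I_{jk}(\Ge)=m_j\delta_{jk}\Ge^{-1/2}+O(1)$ for $j,k=1,2$.
\item[(iii)] There are constants $I^*_j$, with $I_3^*>0$, such that $I_{j3}(\Ge)=I_j^*+O(\sqrt\Ge)$ for $j=1,2,3$.
\item[(iv)] $|F_j(\Ge)-F_j|\lesssim\Ge\|\BH\|$ for $j=1,2,3$.
\end{itemize}
\end{prop}

The \emph{stress concentration factors} are the $\Ge$-independent numbers
\[
K_3=F_3/I_3^*,\qquad K_j=F_j-I_j^*K_3\quad(j=1,2).
\]

\begin{theorem}\label{thm:dec}
For small $\Ge>0$, the solution to \eqref{free} satisfies
\[
\Big\|\nabla(\Bu-\BH)-\sum_{j=1}^3K_jQ_j\Big\|_{L^\infty(\Omega_\Ge)}\lesssim\|\BH\| .
\]
\end{theorem}

The formulas of \cite[Section 3]{KY} give $\nabla\Bq_j=Q_j+O(1)$. So the theorem says that $\mathcal K_j+s_j$ may be replaced in \eqref{KYdec} by $-K_j$. We shall not need the functions $\Bq_j$.

\begin{proof}
The weak form of \eqref{free} and \eqref{Fdef} show that $\Bu=\Bv_\Ge+\sum_kc_k\Bh_k$, where $\sum_kI_{jk}(\Ge)c_k=F_j(\Ge)$. Write $c_j=\sqrt\Ge\,\tilde c_j/m_j$ for $j=1,2$, and $c_3=\tilde c_3$. By (ii)--(iv) the system becomes
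\[
\left(\begin{bmatrix}1&0&I_1^*\\0&1&I_2^*\\0&0&I_3^*\end{bmatrix}+O(\sqrt\Ge)\right)\tilde c=\BF+O(\Ge\|\BH\|).
\]
Thus $\tilde c_j=K_j+O(\sqrt\Ge\|\BH\|)$. Since $|Q_j|\lesssim\Ge^{-1/2}$ and $d\ge\Ge$, the theorem follows from (i) and \eqref{flat}.
\end{proof}

\begin{cor}\label{cor:crit}
For a uniform loading $\BH=E\Bx$ and small $\Ge>0$,
\[
\|\nabla\Bu\|_{L^\infty(\Omega_\Ge)}\approx\|\Cbb\hn\Bu\|_{L^\infty(\Omega_\Ge)}\approx\frac{|\BF|}{\sqrt\Ge}+|E| .
\]
\end{cor}

\begin{proof}
Evaluation at $y=0$ and $y=\sqrt\Ge$ shows that $\sum K_jQ_j$ and its symmetric part both have sup norm comparable to $\Ge^{-1/2}\sum|K_j|\approx\Ge^{-1/2}|\BF|$. Also $\|\hn\Bu\|_{L^\infty}\ge|E|$, because $\nabla\Bu\to E$ at infinity. Now apply Theorem \ref{thm:dec}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:I}}

(i) The field $\Bz_j=\Bh_j-\Bg_j$ belongs to $\Vcal_\Ge$. Let $\Brho$ be its rigid motion on the inclusions, so that $|\nabla\Brho|\lesssim\|\nabla\Bz_j\|_{L^2}$. By \eqref{poinc},
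\[
\Ecal(\Bz_j,\Bz_j)=-\Ecal(\Bg_j,\Bz_j)=\int_{\Omega_\Ge}\Lcal\Bg_j\cdot(\Bz_j-\Brho)\lesssim\|\nabla\Bz_j\|_{L^2}.
\]
Hence $\|\nabla\Bz_j\|_{L^2}\lesssim1$, which gives the bound outside $\Pi_L$. By \eqref{Lg}, Lemma \ref{lem:gap} applies to $\Bz_j-\Brho$, with $\beta=-1/2$ for $j=1,2$ and $\beta=0$ for $j=3$. Finally, $\nabla\Bg_j$ has the stated expansion by \eqref{delta} and \eqref{xi}.

\smallskip
(ii) By orthogonality and \eqref{energy},
\[
I_{jk}=\Ecal(\Bg_j,\Bg_k)-\Ecal(\Bz_j,\Bz_k)=\int_{\Pi_L}\big(\mu\delta_{jk}|\nabla\xi|^2+(\lambda+\mu)\p_j\xi\,\p_k\xi\big)+O(1).
\]
We have $\int_{\Pi_L}(\p_y\xi)^2\lesssim1$. Since $\p_y\xi=(f_1'-\xi\delta')/\delta$,
\[
\int_{\Pi_L}(\p_x\xi)^2=\int_{-L}^L\frac{dy}\delta=\frac{\pi}{\sqrt{\kappa_0\Ge}}+O(1),\qquad
\int_{\Pi_L}\p_x\xi\,\p_y\xi=\int_{-L}^L\frac{f_1'-f_2'}{2\delta}\,dy=O(1).
\]
Here we used \eqref{delta} and $(f_1'-f_2')/\delta=(\kappa_1-\kappa_2)y/d+O(1)$; the odd terms integrate to zero.

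\smallskip
(iii) We apply Lemma \ref{lem:had}. On both sides of $\Pi_L$ we have $(-1)^in_1\,ds=-dy$. By (i), $\Cbb\hn\Bh_j:\hn\Bh_3$ equals there a constant multiple of $y/d^2$ plus $O(1/d)$. The first term is odd, so
\[
|I_{j3}'(\Ge)|\lesssim1+\int_{-L}^L\frac{dy}{d(y)}\lesssim\Ge^{-1/2}.
\]
Integration in $\Ge$ gives the expansion. The constant values of $\nabla\Bh_3$ on the two inclusions differ by $\nabla\Psi_3$, so $I_{33}\gtrsim1$ by \eqref{energy}.

\smallskip
(iv) Since $F_j(\Ge)=-\Ecal(\Bv_\Ge-\BH,\Bh_j)$, Lemma \ref{lem:had}, (i) and \eqref{flat} give $|F_j'(\Ge)|\lesssim\|\BH\|$. It remains to prove continuity at $\Ge=0$.

A weak limit of $\Bv_\Ge-\BH$ in $\Hcal$ satisfies the constraint of the welded problem for $\Ge=0$. It is also orthogonal to every field which is rigid in a neighborhood of $\overline{D_1\cup D_2}$. Such fields are dense in $\Vcal_0$: subtract the rigid motion, cut off near the origin using \eqref{poinc}, and use the usual approximation along the smooth part of the boundary. So the limit is $\Bv_0-\BH$. By elliptic regularity the tractions converge at each point of $\p D_2\setminus\{0\}$, and by \eqref{flat} they are uniformly bounded. Hence $F_j(\Ge)\to F_j$. \qed

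\section{Circular inclusions and the optimal blow-up rate}\label{sec:disks}

In this section $D_i$ is a disk of radius $r_i=1/\kappa_i$, and
\[
\BH(x,y)=(Ax+Cy,\ Cx+By).
\]
After stating the results, we reduce the welded problem for touching disks to ordinary differential equations and prove a positivity property of their solutions.

\subsection{Statement of the results}

\begin{theorem}\label{thm:disks}
Let $r_1,r_2,\mu,\lambda+\mu$ be arbitrary positive numbers. There are constants $a_1\neq0$, $a_2\ne0$, $a_3$, and a number $\theta\in(0,1)$ depending only on $r_1/r_2$ and $t$, such that
\[
\BF=\big(a_1(A+\theta B),\ a_2C,\ a_3C\big).
\]
Consequently, for small $\Ge>0$,
\[
\|\nabla\Bu\|_{L^\infty(\Omega_\Ge)}\approx\frac{|A+\theta B|+|C|}{\sqrt\Ge}+|A|+|B|+|C| .
\]
\end{theorem}

In particular, hydrostatic strain, uniaxial strain in any direction, and pure shear of any orientation give the rate $\Ge^{-1/2}$ for all radii and all Lam\'e constants.

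For the explicit formulas let
\[
\Delta_\pm(k)=\vk\sinh k\pm k,\qquad G(k)=1-(1+k)e^{-k}=\int_0^kle^{-l}\,dl .
\]
With $\varpi_-=1$ and $\varpi_+=2-G$, define the positive numbers
\[
P_\pm=\int_0^\infty\Big(\frac1{k^2}-\frac{(\vk\pm1)^2}{\Delta_\pm^2}\Big)\varpi_\pm\,dk,\qquad
R_\pm=\int_0^\infty\frac{\vk(\cosh k-1)\pm k^2/2}{\Delta_\pm^2}\,\varpi_\pm\,dk .
\]

\begin{theorem}\label{thm:equal}
If $r_1=r_2=r$, the factors in Theorem \ref{thm:dec} are $K_3=0$ and
\[
K_1=\frac{\pi r(\lambda+2\mu)}{P_-}\Big[A+B+(\vk-1)R_-(A-B)\Big],\qquad
K_2=\frac{2\pi r\mu(\vk+1)R_+}{1+P_+}\,C .
\]
\end{theorem}

For fixed $t$, the forces $F_1,F_2$ are proportional to $\mu$ and to the length scale. After scaling and a reflection we may therefore assume that
\[
2\mu=1,\qquad\kappa_1=1-\tau,\qquad\kappa_2=1+\tau,\qquad0\le\tau<1 .
\]

\subsection{Reduction to ordinary differential equations}

Put $a^*(k)=\overline{a(-k)}$ for a function $a$ on $\Rbb$, and let
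\[
\gamma=\frac{\kappa_1\kappa_2}{2}\Big(\frac{B-A}2+iC\Big),\qquad W_j(k)=r_1^2+r_2^2-r_j^2G(\kappa_jk).
\]

\begin{lemma}\label{lem:ode}
There is a Schwartz function $N$ on $\Rbb$, with $N'(0)=0$, such that $a=N/k^2$ satisfies
\begin{equation}\label{ode}
\vk e^{-\tau k}\big((a^*)'\sinh k+2a^*\cosh k\big)-(ka'+2a)=\gamma,\qquad k\ne0,
\end{equation}
and such that
\begin{gather}
F_1+iF_2=-2\pi(\vk+1)N(0),\label{force}\\
(\vk-1)\Re\int_\Rbb\frac{N(k)-N(0)}{k^2}\,dk=\frac{A+B}2,\label{trace}\\
\Im\int_0^\infty\Big[W_1(k)\frac{N(k)-N(0)}{k^2}+W_2(k)\frac{N(-k)-N(0)}{k^2}\Big]dk=(r_1+r_2)\Im N(0).\label{torque}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Complex potentials.} Regard $\BU_0$ as a complex function $U$ of $z=x+iy$. We use the Kolosov--Muskhelishvili formulas \cite{Mus}: locally $U=\vk\phi-z\overline{\phi'}-\overline\psi$ with $\phi,\psi$ holomorphic, and along a counterclockwise boundary $\p_\nu U\,ds=-i\,d(\phi+z\overline{\phi'}+\overline\psi)$. Since $U=0$ on the circles,
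\begin{equation}\label{bc}
\vk\overline\phi-\bar z\phi'-\psi=0,\qquad\p_\nu U\,ds=-i(\vk+1)\,d\phi\qquad\text{on }\p D_j .
\end{equation}
The identities $\p_zU=\vk\phi'-\overline{\phi'}$ and $\p_{\bar z}U=-z\overline{\phi''}-\overline{\psi'}$ show that $\phi'$ and $\psi'$ are single-valued. By \eqref{flat} and Schauder estimates at the scale $\delta$, they vanish to infinite order at $z=0$, together with all their derivatives. Since $\nabla(\Bv_0-\BH)\in L^2$, we have $\phi'=\Gamma+O(z^{-2})$ and $\psi'=\Gamma_1+O(z^{-2})$ at infinity, where
\[
(\vk-1)\Re\Gamma=\frac{A+B}2,\qquad\Gamma_1=\frac{B-A}2+iC .
\]

\emph{Inversion.} Let $c_1=-\kappa_1$ and $c_2=\kappa_2$. The map $\zeta=1/z$ takes $\Omega_0\cup\{\infty\}$ onto the strip between the lines $\Sigma_j=\{\Re\zeta=c_j/2\}$, which we orient upward. On $\Sigma_j$ we have $\bar\zeta=c_j-\zeta$. The potentials have no logarithmic terms at infinity, so we can define in the strip
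\[
f(\zeta)=\phi'(1/\zeta),\qquad\Lambda(\zeta)=\zeta\phi(1/\zeta),\qquad\Upsilon(\zeta)=\psi(1/\zeta).
\]
The first two functions are holomorphic, and $\Upsilon$ has only a simple pole at $0$, with residue $\Gamma_1$. Moreover $f=\Lambda-\zeta\Lambda'$ and $f'=-\zeta\Lambda''$. The functions $f$, $\Lambda''$, $\Upsilon'$ and their derivatives decay rapidly as $|\Im\zeta|\to\infty$.

For $h$ of polynomial growth on $\Sigma_j$ let $\hat h(k)=\frac1{2\pi i}\int_{\Sigma_j}h(\zeta)e^{-k\zeta}d\zeta$, in the sense of distributions. Then $h=\int_\Rbb\hat h(k)e^{k\zeta}dk$, and the transforms of $h'$, $\zeta h$ and $\bar h$ are $k\hat h$, $-(\hat h)'$ and $e^{-c_jk}(\hat h)^*$.

Let $N$ be the transform of $\Lambda''$. By Cauchy's theorem, $N$ and $\hat f$ can be computed on any vertical line in the closed strip. Taking $\Re\zeta=0$ shows that they are Schwartz functions. We have $k\hat f=N'$, so $N'(0)=0$. For $k\ne0$ it follows that $\hat\Lambda=a$ and $\hat f=ka'+2a$. If $b_j$ denotes the transform of $\Upsilon$ on $\Sigma_j$, the residue theorem applied to $\Upsilon'e^{-k\zeta}$ gives $b_2-b_1=\Gamma_1$ for $k\ne0$.

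Multiplied by $\bar\zeta$, the first equation in \eqref{bc} reads $\vk\overline\Lambda-f-(c_j-\zeta)\Upsilon=0$. Its transform is
\[
\vk e^{-c_jk}a^*-\hat f-c_jb_j-b_j'=0,\qquad j=1,2,\quad k\neq0 .
\]
Subtracting these equations gives $b_2=-\vk e^{-\tau k}a^*\sinh k-c_1\Gamma_1/2$. Inserting this in the equation for $j=2$ yields \eqref{ode}.

\emph{The three identities.} The orientation of $\Sigma_2$ corresponds to the clockwise orientation of $\p D_2$, and that of $\Sigma_1$ to the counterclockwise orientation of $\p D_1$. Since $\Lambda'-\phi(1/\zeta)\to0$ at both ends of the strip, $\oint_{\p D_2}d\phi=-\int_{\Sigma_2}\Lambda''d\zeta=-2\pi iN(0)$. With \eqref{bc} this gives \eqref{force}.

For $\kappa\ge0$, integration by parts gives
\begin{equation}\label{parts}
\int_0^\infty e^{-\kappa k}\hat f(\pm k)\,dk=\int_0^\infty\big(1-G(\kappa k)\big)\frac{N(\pm k)-N(0)}{k^2}\,dk .
\end{equation}
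As $\Gamma=f(0)=\int_\Rbb\hat f$, the case $\kappa=0$ proves \eqref{trace}.

By \eqref{bc}, the torque on $D_j$ is $-(\vk+1)\Re\oint_{\p D_j}\bar z\,d\phi$. We insert $f=\int\hat fe^{k\zeta}dk$ and close the contour to the left for $k>0$ and to the right for $k<0$. This gives
\begin{align*}
\oint_{\p D_2}\bar z\,d\phi&=\int_{\Sigma_2}\frac{f\,d\zeta}{\zeta^2(\kappa_2-\zeta)}=2\pi i\,r_2^2\int_0^\infty\big[(1+\kappa_2k)\hat f(k)+e^{-\kappa_2k}\hat f(-k)\big]dk,\\
\oint_{\p D_1}\bar z\,d\phi&=\int_{\Sigma_1}\frac{f\,d\zeta}{\zeta^2(\kappa_1+\zeta)}=2\pi i\,r_1^2\int_0^\infty\big[(1+\kappa_1k)\hat f(-k)+e^{-\kappa_1k}\hat f(k)\big]dk .
\end{align*}
The total torque vanishes, and $\int_0^\infty k\hat f(\pm k)\,dk=-N(0)$. So \eqref{torque} follows from \eqref{parts}.
\end{proof}

We split \eqref{ode} into two real systems, indexed by $\sigma=\pm1$. For $k>0$ put
\begin{align*}
\sigma=-1:&\quad X(k)=\Re a(-k),&&Y(k)=\Re a(k),&&\gamma_-=\Re\gamma,\\
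\sigma=+1:&\quad X(k)=-\Im a(-k),&&Y(k)=-\Im a(k),&&\gamma_+=\Im\gamma .
\end{align*}
Evaluating \eqref{ode} at $k$ and $-k$, we obtain
\begin{equation}\label{XY}
\begin{aligned}
\vk e^{-\tau k}(X'\sinh k+2X\cosh k)+\sigma(kY'+2Y)&=\gamma_\sigma,\\
\vk e^{\tau k}(Y'\sinh k+2Y\cosh k)+\sigma(kX'+2X)&=\gamma_\sigma .
\end{aligned}
\end{equation}
In terms of $p=e^{-\tau k/2}X+e^{\tau k/2}Y$ and $q=e^{-\tau k/2}X-e^{\tau k/2}Y$, this is
\begin{equation}\label{pq}
\begin{aligned}
(\Delta_\sigma^2p)'&=2\gamma_\sigma\Delta_\sigma\cosh\frac{\tau k}2-\frac\tau2\Delta_\sigma^2\,q,\\
(\Delta_{-\sigma}^2q)'&=2\gamma_\sigma\Delta_{-\sigma}\sinh\frac{\tau k}2-\frac\tau2\Delta_{-\sigma}^2\,p .
\end{aligned}
\end{equation}

\subsection{A positivity lemma}

By \eqref{force}, a component of the force vanishes exactly when the corresponding solution of \eqref{XY} is regular at $k=0$. Such solutions have the following property.

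\begin{lemma}\label{lem:pos}
Let $X,Y\in C^1[0,\infty)\cap L^1(0,\infty)$ solve \eqref{XY}.
\begin{itemize}
\item[(i)] If $\gamma_\sigma=0$, then $X=Y=0$.
\item[(ii)] Let $\gamma_\sigma>0$, and let $0<\omega_1\le\omega_2$ be bounded smooth functions on $(0,\infty)$. If $\sigma=-1$, assume also that $\omega_2'/\omega_2+\tau\le\coth(k/2)$. Then
\[
\int_0^\infty(\omega_2X+\omega_1Y)\,dk>0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions $\Delta_\pm$ increase and vanish at $0$. So \eqref{pq} gives $|p|+|q|\le\frac\tau2\int_0^k(|p|+|q|)$, and Gronwall's inequality applies.

(ii) We normalize $\gamma_\sigma=1$. Setting $k=0$ in \eqref{XY} gives $X(0)=Y(0)=1/(2\vk+2\sigma)>0$.

\emph{The case $\sigma=-1$.} We first show that $p>0$. As long as $p$ is positive, the second equation in \eqref{pq} gives
\[
\frac\tau2\,q\le\frac{\tau}{\Delta_+}\int_0^k\sinh\frac{\tau l}2\,dl=\frac2{\Delta_+}\Big(\cosh\frac{\tau k}2-1\Big).
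\]
The first equation then gives $(\Delta_-^2p)'\ge2\Delta_->0$. So $p$ has no first zero. In turn, the second equation yields
\begin{equation}\label{qlow}
q\ge-\frac\tau2\,\Delta_+^{-2}\int_0^k\Delta_+^2\,p .
\end{equation}

Put $\varrho_1=\frac12\omega_1e^{-\tau k/2}$ and $\varrho_2=\frac12\omega_2e^{\tau k/2}$. Then $0<\varrho_1\le\varrho_2$ and
\[
\omega_2X+\omega_1Y=(\varrho_2+\varrho_1)p+(\varrho_2-\varrho_1)q .
\]
Since $k\le\sinh k$ and $(\vk-1)(\cosh k-1)\ge0$, we have
\[
\frac{2\Delta_+'}{\Delta_+}\ge\frac{2(\vk\cosh k+1)}{(\vk+1)\sinh k}\ge\frac{\cosh k+1}{\sinh k}=\coth\frac k2 .
\]
By the assumption on $\omega_2$, the function $\varrho_2\Delta_+^{-2}e^{\tau k/2}$ is therefore nonincreasing. Hence $\frac\tau2\int_l^\infty\varrho_2\Delta_+^{-2}\le(\varrho_2\Delta_+^{-2})(l)$. Now \eqref{qlow} and Fubini's theorem give $\int(\varrho_2-\varrho_1)q\ge-\int\varrho_2p$. It follows that $\int(\omega_2X+\omega_1Y)\ge\int\varrho_1p>0$.

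\emph{The case $\sigma=+1$.} It suffices to show that $X>0$ and $p>0$, for then $\omega_2X+\omega_1Y\ge\omega_1e^{-\tau k/2}p>0$. Solving \eqref{XY} for the derivatives, we get
\begin{align}
(\Delta_+\Delta_-X)'&=2\vk e^{\tau k}(k\cosh k-\sinh k)Y+\vk e^{\tau k}\sinh k-k,\label{DX}\\
(\Delta_+\Delta_-Y)'&=2\vk e^{-\tau k}(k\cosh k-\sinh k)X+\vk e^{-\tau k}\sinh k-k.\label{DY}
\end{align}
Suppose that $k>0$ is the first point at which $X$ or $p$ vanishes. If $X(k)=0$, then $Y(k)\ge0$, and \eqref{DX} gives $X'(k)>0$. This is impossible at a first zero.

If $p(k)=0$, then $q=-2e^{\tau k/2}Y$ at this point, and \eqref{pq} gives
\[
\Delta_+\Delta_-e^{-\tau k/2}p'=(1+e^{-\tau k})\Delta_-+\tau\Delta_+\Delta_-Y .
\]
Since $X\ge0$ on $[0,k]$, \eqref{DY} shows that $\Delta_+\Delta_-Y\ge-\int_0^k(l-e^{-l}\sinh l)\,dl$, and this integrand is nonnegative. So the right-hand side above is at least
\[
(1+e^{-k})(\sinh k-k)-\int_0^k(l-e^{-l}\sinh l)\,dl=\int_0^k(1-e^{-l})(\sinh l-l)\,dl>0 .
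\]
The equality is checked by differentiation, using $(1+e^{-k})(\cosh k-1)=(1-e^{-k})\sinh k$. Thus $p'(k)>0$, which is again impossible.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:disks} and \ref{thm:equal}}

\begin{proof}[Proof of Theorem \ref{thm:disks}]
Reflection in the $x$-axis shows that $F_1$ depends only on $(A,B)$, while $F_2$ and $F_3$ depend only on $C$.

Suppose that $C>0$ and $F_2=0$. Then $\Im N(0)=0$ and $\Im a$ is a Schwartz function. For $\sigma=+1$, \eqref{torque} becomes $\int_0^\infty(W_2X+W_1Y)=0$. But $W_1>0$ and
\[
W_2-W_1=\int_0^kl\,(e^{-\kappa_1l}-e^{-\kappa_2l})\,dl\ge0,
\]
so this contradicts Lemma \ref{lem:pos}. Hence $a_2\ne0$.

Next, let $(A,B)\ne0$ be in the kernel of the linear functional $F_1$. Then $\Re a$ is a Schwartz function. For $\sigma=-1$, \eqref{trace} becomes
\begin{equation}\label{AB1}
(\vk-1)\int_0^\infty(X+Y)=\frac{A+B}2 .
\end{equation}
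If $A=B$, then Lemma \ref{lem:pos} (i) gives $A+B=0$, a contradiction. So the kernel is a line, and we may assume $B>A$, that is, $\gamma_->0$. Lemma \ref{lem:pos} (ii) with $\omega_1=\omega_2=1$ gives $A+B>0$.

Multiply the equations \eqref{XY} by $e^{-\kappa_1k}$ and $e^{-\kappa_2k}$, respectively, and integrate by parts. We get
\[
\int_0^\infty\!\big[\vk X-(1-G(\kappa_1k))Y\big]=\frac{\gamma_-}{\kappa_1},\qquad
\int_0^\infty\!\big[\vk Y-(1-G(\kappa_2k))X\big]=\frac{\gamma_-}{\kappa_2}.
\]
The right-hand sides add up to $(B-A)/2$. Subtracting \eqref{AB1} from the sum, we find
\begin{equation}\label{AB2}
\int_0^\infty\big[G(\kappa_2k)X+G(\kappa_1k)Y\big]=-A .
\end{equation}
The weights $\omega_j=G(\kappa_jk)$ are admissible in Lemma \ref{lem:pos}. Indeed, $le^{l/2}\le e^l-1$ gives $G'(l)/G(l)=l/(e^l-1-l)\le1/(e^{l/2}-1)$. Since $\tau\le\kappa_2/2\le1$ and $l\coth l$ is increasing,
\[
\frac{\omega_2'}{\omega_2}+\tau\le\frac{\kappa_2}{e^{\kappa_2k/2}-1}+\frac{\kappa_2}2=\frac{\kappa_2}2\coth\frac{\kappa_2k}4\le\coth\frac k2 .
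\]
So \eqref{AB2} gives $A<0$. Thus the kernel of $F_1$ is spanned by $(-\theta,1)$ with $0<\theta<1$. The estimate of $\nabla\Bu$ follows from Corollary \ref{cor:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
By the symmetry $\Bx\mapsto-\Bx$, the torques on the two disks are equal. Their sum is zero, so $F_3=0$ and $K_j=F_j$.

Now $\tau=0$ and $r=1$. Put $N_-=\Re N(0)$ and $N_+=-\Im N(0)$. Then $k^2p\to2N_\sigma$ as $k\to0$, and \eqref{pq} integrates to
\[
\Delta_\sigma^2\,p=2(\vk+\sigma)^2N_\sigma+2\gamma_\sigma\big(\vk(\cosh k-1)+\sigma k^2/2\big).
\]
Since $p=X+Y$ and $W_1=W_2=\varpi_+$, the identities \eqref{trace} and \eqref{torque} become
\[
2(\vk-1)(\gamma_-R_--N_-P_-)=\frac{A+B}2,\qquad\gamma_+R_+-N_+P_+=N_+ ,
\]
where $\gamma_-=(B-A)/4$ and $\gamma_+=C/2$. We solve for $N_\pm$, use \eqref{force}, and restore the factor $2\mu r$. As $\mu(\vk+1)/(\vk-1)=\lambda+2\mu$, the formulas follow.
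\end{proof}

\section{Inclusions of general shape}\label{sec:shape}

We return to an arbitrary pair as in subsection \ref{subsec:geo}, under a uniform loading $\BH=E\Bx$. We take $\mu=1$ and write $\BF=\BF(t,E)$. The idea is to study the two ends of the range of $t$ and to connect them by analyticity.

\subsection{Blow-up outside an exceptional set of Poisson ratios}

The following three propositions are proved in the next subsections.

\begin{prop}\label{prop:zero}
The function $t\mapsto\BF(t,E)$ extends real analytically to $(-1/2,\infty)$. At $t=0$ the map $E\mapsto(F_1,F_2)$ is onto $\Rbb^2$.
\end{prop}

\begin{prop}\label{prop:infty}
As $t\to\infty$,
\[
F_1(t,I)=\frac{16}{\sqrt3\,\kappa_0}\sqrt t+O(t^{1/4}).
\]
\end{prop}

\begin{prop}\label{prop:ex}
There are $t>0$ and a pair $D_1,D_2$, symmetric with respect to both axes, such that $\BF=0$ for $\BH=(y,x)$.
\end{prop}

Let $\Ncal_t$ be the space of symmetric matrices $E$ for which $\nabla\Bu$ stays bounded as $\Ge\to0$. By Corollary \ref{cor:crit}, $\Ncal_t$ is the kernel of $\BF(t,\cdot)$, and for each $E\notin\Ncal_t$ the stress is exactly of order $\Ge^{-1/2}$.

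\begin{theorem}\label{thm:shape}
\begin{itemize}
\item[(i)] For every pair of inclusions, $I\in\Ncal_t$ for at most finitely many $t\in(0,\infty)$.
\item[(ii)] For every pair of inclusions, $\dim\Ncal_t\le1$ for all $t$ outside a set which has finitely many points in each bounded interval.
\item[(iii)] There is a pair for which the exceptional set in {\rm(ii)} is not empty.
\end{itemize}
\end{theorem}

The bound $1$ in (ii) is attained, by Theorem \ref{thm:disks}.

\begin{proof}
The function $F_1(t,I)$ is analytic on a neighborhood of $[0,\infty)$ and positive for large $t$. This proves (i). Some $2\times2$ minor of $\BF(t,\cdot)$ is analytic and nonzero at $t=0$, which proves (ii). For the pair in Proposition \ref{prop:ex}, symmetry gives $F_2=F_3=0$ for diagonal $E$. So $\Ncal_t$ contains a nonzero diagonal matrix as well as the shear.
\end{proof}

\subsection{Proof of Proposition \ref{prop:zero}}

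The form \eqref{energy} is affine in $t$ and coercive for $t>-1/2$, and the constraint defining $\Bv_0$ does not involve $t$. So $\BU_0$ depends analytically on $t$ in $H^1(\Bcal)$. By \eqref{poinc}, the last expression in \eqref{Fdef} is analytic as well. At $t=0$ it gives
\[
F_j=\int_{\Omega_0}(\Delta\xi)\,\BU_0\cdot\Be_j=\int_{\p D_2}\p_\Bn\BU_0\cdot\Be_j,\qquad j=1,2 .
\]

The set $\Omega_0\cup\{\infty\}$ is simply connected. Let $\Phi(z)=z+O(1)$ map it conformally onto the exterior of a circle $|\zeta|=R$. Define $\mathbf p=(p_1,p_2)$ by $p_1+ip_2=\Phi-R^2/\overline\Phi$ in $\Omega_0$ and $\mathbf p=0$ on the inclusions. Then $\mathbf p$ is harmonic in $\Omega_0$ and $\mathbf p-\Bx\in\Hcal$. The curves $\p D_i\setminus\{0\}$ correspond to two disjoint open arcs $J_i$ of the circle. By conformal invariance, the flux $\mathbf f=\int_{\p D_2}\p_\Bn\mathbf p$ satisfies
\[
\mathbf f=2R\int_{J_2}(\cos\vartheta,\sin\vartheta)\,d\vartheta\ne0 .
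\]

At $t=0$ we have $\BU_0=\mathsf G\mathbf p$ and $\Bv_0-\BH=\mathsf G(\mathbf p-\Bx)$, where $\mathsf G=E-\nabla\Brho_0$. The energy equals $\operatorname{tr}(\mathsf G\mathsf M\mathsf G^T)$, where the matrix $\mathsf M_{kl}=\int_{\Rbb^2}\nabla(p_k-x_k)\cdot\nabla(p_l-x_l)$ is positive definite. Minimality with respect to the antisymmetric matrix $\nabla\Brho_0$ means that $\mathsf S=\mathsf G\mathsf M$ is symmetric. The map $E\mapsto\mathsf S$ is injective, so $\mathsf S$ runs through all symmetric matrices. Hence $(F_1,F_2)=\mathsf S\mathsf M^{-1}\mathbf f$ runs through $\Rbb^2$. \qed

\medskip
We record a special case. Suppose that the pair is symmetric with respect to both axes, with $D_2\subset\{x>0\}$, and that $\BH=(y,x)$. Then $\mathbf f=(4R,0)$, $\mathsf M$ is diagonal, $\mathsf G_{12}+\mathsf G_{21}=2$ and $\mathsf G_{12}\mathsf M_{22}=\mathsf G_{21}\mathsf M_{11}$. Therefore
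\begin{equation}\label{F2pos}
F_2=4R\,\mathsf G_{21}>0\qquad\text{at }t=0 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:infty}}

Here $\Ge=0$, $\BH=\Bx$, $t$ is large, and all constants are independent of $t$. Write $\Bw=\Bv_0-\Bx$, $\nabla^\perp=(-\p_y,\p_x)$ and $\eta=3\xi^2-2\xi^3$. Note that $\nabla\eta=0$ on $\p\Omega_0\setminus\{0\}$, and that $\eta$ satisfies the derivative bounds in \eqref{xi}.

\smallskip
\emph{Step 1: a uniform energy bound.} Fix $\Bx_i\in D_i$ and let
\[
\mathbf s=-\sum_{i=1}^2\frac{|D_i|}\pi\frac{\Bx-\Bx_i}{|\Bx-\Bx_i|^2}.
\]
The field $-\Bx-\mathbf s$ has zero flux through each $\p D_i$. So there are $S_i\in C_c^3(\Rbb^2)$ with $S_i(0)=0$ and $\nabla^\perp S_i=-\Bx-\mathbf s$ on $\p D_i$. For $S=S_2-S_1$, the quantities $S$, $\nabla S$ and $\p_y\nabla S$ vanish at the origin. Hence $|S|\lesssim|y|^3$ and $|\nabla S|\lesssim y^2$ in $\Pi_{2L}$. It follows that $|\nabla^2(\eta S)|\lesssim1/|y|$, which is square integrable in $\Pi_{2L}$.

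The field equal to $\mathbf s+\nabla^\perp(S_1+\eta S)$ in $\Omega_0$ and to $-\Bx$ on the inclusions is therefore a competitor for $\Bw$. It is divergence free in $\Omega_0$, and on the inclusions it has the same divergence as $\Bw$. By \eqref{energy},
\begin{equation}\label{unif}
\|\nabla\Bw\|_{L^2(\Rbb^2)}^2+t\,\|\dv\Bw\|^2_{L^2(\Omega_0)}\lesssim1 .
\end{equation}
In particular, $\|\nabla\BU_0\|_{L^2(\Bcal)}\lesssim1$.

\smallskip
\emph{Step 2: a test function.} Put $\ell=\sqrt{12/t}/\kappa_0$ and $m(y)=-2\ell^{-2}y^3G(\ell/|y|)$, with $G$ as in section \ref{sec:disks}. Differentiation shows that
\begin{equation}\label{reyn}
\Big(\frac{t(1+m')}{\kappa_0y^2}\Big)'=\frac{12m}{(\kappa_0y^2)^3},
\end{equation}
and that
\begin{equation}\label{mb}
|m^{(j)}|\lesssim|y|^{1-j}\min(1,y^2/\ell^2)\quad(j\le3),\qquad|1+m'|\lesssim\min(1,\ell^2/y^2).
\end{equation}
On $L/2\le|y|\le2L$ we have $m+y=\frac23\ell\sgn y+O(\ell^2)$ in $C^3$. We multiply $m+y$ by a cut-off in $y$, so that $m$ is unchanged for $|y|\le L$ and equals $-y$ for $|y|\ge3L/2$. In $\Omega_0\setminus\Pi_{2L}$ we put $m=-y$. Define
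\[
\Bg=(1+m')\,\xi\,\Be_1+\nabla^\perp(m\eta).
\]
Then $\Bg=0$ on $\p D_1$ and $\Bg=\Be_1$ on $\p D_2$. Moreover $\dv\Bg=(1+m')/\delta$ in $\Pi_{2L}$, and $\dv\Bg=0$ elsewhere.

Let $\chi(y)$ be a cut-off equal to $1$ for $|y|\le L/2$ and supported in $|y|<L$, and set $q=t\chi\dv\Bg$. We claim that
\begin{equation}\label{res}
|\Delta\Bg+\nabla q|\lesssim e(y):=y^{-4}\min(1,y^2/\ell^2)\qquad\text{in }\Pi_{L/2}.
\end{equation}
Indeed, by \eqref{xi} and \eqref{mb}, every term of $\Delta\Bg$ is $O(e)$ except for $m\,\p_x^3\eta\,\Be_2=-12m\delta^{-3}\Be_2$. The function $q$ depends only on $y$. Since $\kappa_0y^2/\delta=1+O(|y|)$ has a bounded derivative, \eqref{reyn} and \eqref{mb} give $q'=12m\delta^{-3}+O(e)$. This proves \eqref{res}.

Outside $\Pi_{L/2}$ the field $\Delta\Bg+\nabla q$ is bounded, because $t\ell^2\lesssim1$, and it is supported in $\Bcal$. So \eqref{poinc} and Step 1 give
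\[
\Big|\int_{\Omega_0}(\Delta\Bg+\nabla q)\cdot\BU_0\Big|\lesssim1+\Big(\int_{-L}^Ly^6e(y)^2\,dy\Big)^{1/2}\lesssim\ell^{-1/2}\lesssim t^{1/4}.
\]

\smallskip
\emph{Step 3: the force.} We use $\Bg$ in \eqref{Fdef}. Since $\dv\BU_0=2+\dv\Bw$,
\[
F_1=-\int_{\Omega_0}t(1-\chi)(\dv\Bg)(2+\dv\Bw)+O(t^{1/4}).
\]
The function $t(1-\chi)\dv\Bg$ is $O(t\ell)=O(\sqrt t)$ and is supported in $\Pi_{2L}$. By \eqref{unif}, the term containing $\dv\Bw$ is $O(1)$. The other term equals
\[
-2t\int_{-2L}^{2L}(1-\chi)(m+y)'\,dy=-2t\int_{-L}^{L}\chi'\,(m+y)\,dy=\frac83t\ell+O(1).
\]
This is the asserted formula. \qed

\subsection{Proof of Proposition \ref{prop:ex}}

Let $\BH=(y,x)$. For a pair symmetric with respect to both axes we have $F_1=F_3=0$, as for equal disks. By \eqref{F2pos} and continuity in $t$, it suffices to find such a pair, with $D_2\subset\{x>0\}$, and $t>0$ for which $F_2<0$. The pair will be a thickened needle carrying four small slanted spikes.

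\smallskip
\emph{Step 1: a spike on a wall.} Let $S_b$ be the segment from $0$ to $(b,1)$. In the upper half-plane, let $\mathbf W_j$ minimize the energy \eqref{energy} among the fields which vanish on the $x$-axis and equal $y\Be_j$ on $S_b$. Extend these fields by zero and put $T_{jk}=\Ecal(\mathbf W_j,\mathbf W_k)$.

For $t=0$ we have $\mathbf W_j=W\Be_j$, where $W$ is the scalar minimizer. Hence $T_{12}=t\int\p_xW\p_yW+O(t^2)$. Let $c(b)=\int|\nabla W|^2$. The map $(x,y)\mapsto(x+sy,y)$ takes $S_b$ to $S_{b+s}$ and preserves $y$. So $c(b+s)$ is the minimum of $\int(\p_xV)^2+(\p_yV-s\p_xV)^2$ over the functions $V$ admissible for $b$. Therefore $c'(b)=-2\int\p_xW\p_yW$.

The Cauchy--Schwarz inequality on the vertical segments below $S_b$ gives $c(b)\ge b/2$. So $c$ is not constant, and we can fix $b$ and a small $t>0$ such that $T_{12}\ne0$.

\smallskip
\emph{Step 2: a needle with four spikes.} Let $Z_0=[-1,1]\times\{0\}$ and $0<x_0<1$. Let $Z_h$ be the union of $Z_0$, the segment $(x_0,0)+hS_b$, and the three images of this segment under the reflections in the axes. For small $h$, the set $Z_h\setminus\{0\}$ lies in the unit disks centered at $(\pm1,0)$. From now on, $\xi$ denotes the function associated with this pair of disks.

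Let $\BH+\Bw$ be the welded solution for the rigid set $Z_h$, the constraint being understood in the sense of traces. Since $\BH=2y\Be_1+\Psi_3$, we have $\Bw=\Brho-2y\Be_1$ on $Z_h$ for a rigid motion $\Brho$. Near the origin $\nabla\Bw$ is bounded, by regularity up to the flat sides of $Z_0$. We shall make
\[
F_2(Z_h):=-\Ecal(\Bw,\xi\Be_2)
\]
negative. Let $\chi$ be the sum of two radial cut-offs at scale $h$, centered at $(\pm x_0,0)$ and equal to $1$ on the spikes. Comparison with $-2\chi y\Be_1$ gives $\|\nabla\Bw\|_{L^2}\lesssim h$, and the trace on $Z_0$ then gives $|\nabla\Brho|\lesssim h$.

Consider
\[
V=\frac1\pi\Re\Big[\arcsin\frac1z-2\big(z-\sqrt{z^2-1}\big)\Big],\qquad\Bg=V\Be_2-\frac y\vk\nabla V .
\]
The function $V$ is harmonic off $Z_0$, so $\Lcal\Bg=0$ there (compare \cite[Lemma 2.3]{KY}). The field $\Bg$ is bounded. Its gradient is $O(|\Bx|^{-1})$ at the origin, square integrable elsewhere, and $O(|\Bx|^{-4})$ at infinity. On the halves $\pm x>0$ of $Z_0$, $\Bg$ equals the rigid motion $\Brho_\pm=\pm\frac12\Psi_2-\frac2\pi\Psi_3$. A direct computation gives
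\[
\Bb:=\p_y(\Bg-\Brho_+)(x_0,0+)=\frac{1-\vk^{-1}}\pi\Big(-2,\ \frac{2x_0^2-1}{x_0\sqrt{1-x_0^2}}\Big).
\]

Since $\Bw-\Brho=0$ on $Z_0$, Green's formula gives $\Ecal(\Bw,\Bg)=0$. The field $\Bg-\chi(\Bg-\Brho_\pm)-\xi\Be_2$ equals the single rigid motion $\Brho_-$ on all of $Z_h$, so it is orthogonal to $\Bw$. Its singularity at the origin is removed by a cut-off, since the field is bounded and has an integrable gradient there. Consequently
\[
F_2(Z_h)=\Ecal\big(\Bw,\chi(\Bg-\Brho_\pm)\big).
\]

The four quadrants contribute equally, by symmetry. In the first we substitute $\Bx=(x_0,0)+h\Bx'$ and let $h\to0$. The fields $h^{-1}(\Bw-\Brho)$ have bounded energy in the upper half-plane. Any weak limit satisfies the equation and the constraints of $-2\mathbf W_1$, and hence equals $-2\mathbf W_1$. The fields $h^{-1}\chi(\Bg-\Brho_+)$ converge strongly to a cut-off of $y'\Bb$, which satisfies the constraints of $b_1\mathbf W_1+b_2\mathbf W_2$. Thus
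\[
h^{-2}F_2(Z_h)\longrightarrow-8\,(T_{11}b_1+T_{12}b_2).
\]
As $x_0$ runs through $(0,1)$, $b_1$ is constant and $b_2$ takes every real value. So we can fix $x_0$ and $h$ with $F_2(Z_h)<0$.

\smallskip
\emph{Step 3: thickening.} Let $\Theta\subset\{x>0,\ |y|<1\}$ be a smooth convex half-strip with a rounded end, symmetric in the $x$-axis, whose boundary passes through $0$ with positive curvature. For large $n$ choose smooth simply connected domains $D_2^n$ with the following properties. They are symmetric in the $x$-axis, contain $Z_h\cap\{x>0\}$ and shrink to it, lie in the unit disk centered at $(1,0)$, and coincide with $n^{-1}\Theta$ in a fixed neighborhood of $0$. Let $D_1^n$ be the mirror image of $D_2^n$ in the $y$-axis.

Let $\BH+\Bw^n$ be the welded solution for this pair, and let $\BU^n$ be obtained by subtracting its rigid motion. The force is $F_2^n=-\Ecal(\Bw^n,\xi\Be_2)$. As in the proof of Proposition \ref{prop:I} (iv), $\Bw^n\to\Bw$ weakly in $\Hcal$. To pass to the limit in $F_2^n$ we need a uniform bound near the origin.

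Since $\BU^n=0$ on $Z_0$, the inequalities of Caccioppoli and Poincar\'e give
\[
\int_{|\Bx|<r}|\nabla\BU^n|^2\lesssim\int_{r<|\Bx|<2r}|\nabla\BU^n|^2
\]
for small $r$, uniformly in $n$. By hole filling, $\int_{|\Bx|<r}|\nabla\BU^n|^2\lesssim r^{2\alpha}$ for some $\alpha\in(0,1)$. It follows that $|\nabla\BU^n|\lesssim|\Bx|^{\alpha-1}$ near $0$ in the cusps between the two unit disks. For $|\Bx|\ge4/n$ this is an interior estimate. For $|\Bx|\le4/n$ we dilate by $n$, which makes the geometry independent of $n$, and use Lemma \ref{lem:gap} and the usual boundary estimates.

As $|\Bx|^{\alpha-1}|\nabla\xi|$ is integrable, $F_2^n\to F_2(Z_h)<0$. The pair $D_1^n,D_2^n$ with $n$ large is the one we need. \qed

\section*{Conclusion}

Up to a bounded term, the stress between two hard inclusions is determined by the force and torque that they would exchange if welded at the point of contact. For disks we have found exactly which uniform loadings make these vanish, for all radii and all Lam\'e constants. This answers the question raised at the end of \cite{KY}.

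For general shapes our results leave out an exceptional set of Poisson ratios, and Proposition \ref{prop:ex} shows that the set in Theorem \ref{thm:shape} (ii) cannot be dispensed with. The inclusions in that example are not convex. We have not determined whether exceptional ratios occur for convex inclusions, nor whether some pair can escape blow-up under all uniform loadings at once.

\appendix

\section{Proofs of the preliminary lemmas}

\subsection{Proof of Lemma \ref{lem:gap}}

We follow the iteration of \cite{BLL}. Fix $|y_0|<L$ with $d_0=d(y_0)>0$. If $d_0$ is not small, the claim is a standard boundary estimate. Otherwise $d\approx d_0$ for $|y-y_0|\le c\sqrt{d_0}$, with a small $c>0$.

Let $e_i$ be the integral of $|\nabla\Bz|^2$ over $\Pi_{2L}\cap\{|y-y_0|<iMd_0\}$. Test the equation with $\chi(y)^2\Bz$, where $\chi$ is a cut-off between two consecutive sets of this family. Using the integrand in \eqref{energy} and Poincar\'e's inequality in $x$, we get
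\[
e_i\lesssim M^{-2}e_{i+1}+(i+1)Md_0^{2\beta+2},
\]
as long as $(i+1)Md_0\le c\sqrt{d_0}$. Fix $M$ so large that the coefficient of $e_{i+1}$ is at most $1/2$. Iteration gives $e_1\lesssim d_0^{2\beta+2}+2^{-c'/\sqrt{d_0}}\lesssim d_0^{2\beta+2}$.

After dilation by $1/d_0$, the first set has unit size and uniformly $C^2$ curved sides. The boundary $W^{2,p}$ estimate with $p>2$ gives $|\nabla\Bz|\lesssim d_0^{-1}e_1^{1/2}+d_0^{\beta}\lesssim d_0^\beta$ on the segment $y=y_0$. \qed

\subsection{Proof of Lemma \ref{lem:had}}

By polarization we may take $\tilde\Bw=\Bw$. Fix $\Ge>0$. Choose cut-offs $\chi_i$ with disjoint supports, equal to $1$ on neighborhoods $O_i$ of $\overline{D_i^\Ge}$. Choose a smooth vector field $\mathbf a$, compactly supported in $O_1\cup O_2$ and equal to $(-1)^i\Be_1/2$ near $\overline{D_i^\Ge}$, and let $T_s$ be its flow. The admissible fields for $\Ge+s$ are
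\[
\sum_i\chi_i(\Bpsi_i+\Brho)+\Bz\circ T_s^{-1},
\]
where $\Brho$ is a rigid motion and $\Bz\in\Hcal$ vanishes on $D_1^\Ge\cup D_2^\Ge$.

Modulo constants, the energy is a coercive quadratic functional of $(\Brho,\Bz)$ which depends smoothly on $s$. So the derivative of its minimum is the partial derivative in $s$ at the minimizer. The cross term does not depend on $s$, because $\Bz\circ T_s^{-1}-\Bz$ is supported in $O_1\cup O_2$, where the sum solves the Lam\'e system.

At the minimizer, $\Bz=\Bw-\Bpsi_i-\Brho$ solves the system in $O_i\setminus\overline{D_i^\Ge}$. The transport theorem and Green's formula give
\[
\frac d{ds}\Big|_{s=0}\Ecal(\Bz\circ T_s^{-1},\Bz\circ T_s^{-1})=\int_{\p\Omega_\Ge}\Big[2\,\p_\nu\Bz\cdot(\mathbf a\cdot\nabla)\Bz-(\Cbb\hn\Bz:\hn\Bz)\,\mathbf a\cdot\Bn\Big].
\]
On the boundary $\nabla\Bz=\p_\Bn\Bz\otimes\Bn$, so the integrand equals $(\Cbb\hn\Bz:\hn\Bz)\,\mathbf a\cdot\Bn$. \qed

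\begin{thebibliography}{99}

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, Gradient estimates for solutions to the conductivity problem, Math. Ann. 332 (2005), 277--286.

\bibitem{BLL} J. Bao, H. Li and Y.Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients, Arch. Ration. Mech. Anal. 215 (2015), 307--351.

\bibitem{KLY} H. Kang, H. Lee and K. Yun, Optimal estimates and asymptotics for the stress concentration between closely located stiff inclusions, Math. Ann. 363 (2015), 1281--1306.

\bibitem{KY} H. Kang and S. Yu, Quantitative characterization of stress concentration in the presence of closely spaced hard inclusions in two-dimensional linear elasticity, Arch. Ration. Mech. Anal. 232 (2019), 121--196; arXiv:1707.02207.

\bibitem{Li} H. Li, Lower bounds of gradient's blow-up for the Lam\'e system with partially infinite coefficients, arXiv:1811.03453.

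\bibitem{LX} H. Li and L. Xu, Asymptotics of the stress concentration in high-contrast elastic composites, arXiv:2004.06310.

\bibitem{MZ} C. Miao and Z. Zhao, Stress concentration factors for the Lam\'e system arising from composites, arXiv:2109.04271.

\bibitem{Mik} S.G. Mikhlin, The spectrum of a family of operators in the theory of elasticity, Russian Math. Surveys 28 (1973), no. 3, 45--88.

\bibitem{Mus} N.I. Muskhelishvili, \emph{Some Basic Problems of the Mathematical Theory of Elasticity}, Noordhoff, Groningen, 1953.

\bibitem{Sch} G. Schubert, Viscous flow near a cusped corner, J. Fluid Mech. 27 (1967), 647--656.

\bibitem{Yun} K. Yun, Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape, SIAM J. Appl. Math. 67 (2007), 714--730.

\end{thebibliography}

\end{document}
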